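\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\HH}{\mathcal{H}^{n-1}}
\newcommand{\ck}{\mathsf{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\jb}[1]{\langle #1\rangle}
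\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\bf #1}.}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Two-term expansion of a nonlocal phase transition energy]
{Two-term expansion of a nonlocal phase transition energy in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fractional Allen--Cahn energy of order $s\in[\frac12,1)$ in a bounded domain, with a prescribed exterior datum.

In every dimension, and without constraints on the competitors, we show that the first-order term of its expansion by $\Gamma$-convergence is a capillarity functional. This was known only in dimension one, under a one-sided constraint near the boundary.

We also identify the next term. Its order is $\eps/|\ln\eps|$ if $s=\frac12$, and $\eps^{2s}$ if $s>\frac12$ and the datum avoids the pure phases on the boundary. This term is nonlocal: it is the finite part of the Gagliardo energy of the sharp interface, plus a core energy when $s=\frac12$.
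\end{abstract}

\maketitle

\section{Introduction}

\subsection{Boundary effects and the next term of the expansion}

This paper concerns the behavior as $\eps\searrow0$ of the phase coexistence energy
\[
\E_\eps(u):=\frac{\eps}{\Lambda_\eps}\,G_\eps(u),\qquad
G_\eps(u):=\iint_{Q_\Omega}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy+\frac1{\eps^{2s}}\int_\Omega W(u)\,dx .
\]
Here $n\ge1$, $s\in[\frac12,1)$, $\Omega\subset\R^n$ is a bounded domain of class $C^2$, $Q_\Omega:=\R^{2n}\setminus(\Omega^c\times\Omega^c)$, and
\[
\Lambda_\eps:=|\ln\eps|\quad\text{if }s=\tfrac12,\qquad \Lambda_\eps:=\eps^{1-2s}\quad\text{if }s>\tfrac12 .
\]
The potential $W\in C^2([-1,1])$ is positive in $(-1,1)$ and satisfies $W(\pm1)=W'(\pm1)=0<W''(\pm1)$. Given a Lipschitz function $g:\R^n\to[-1,1]$, we let $X$ be the set of measurable $u:\R^n\to[-1,1]$ with $u=g$ in $\Omega^c$, with the metric of $L^1(\Omega)$, and we put
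\[
m_\eps:=\min_X\E_\eps .
\]
If $W$ is defined and nonnegative on all of $\R$, truncation shows that the bound $|u|\le1$ does not affect $m_\eps$.

Without exterior data, $\E_\eps/\eps$ $\Gamma$-converges to a multiple of the perimeter, see \cite{SV}, and \cite{ABS} for $n=1$ and $s=\frac12$. The problem with exterior data was posed by Dipierro, Patrizi, Valdinoci and Vaughan \cite{DPVV}. For $s\ge\frac12$ they obtained the first-order term under three restrictions: $n=1$, $|g|<1$ on $\partial\Omega$, and near each endpoint the competitors must stay on a prescribed side of the boundary value. They left open the higher-dimensional case, the removal of the constraint, and the higher-order terms. We address these three questions.

We first describe the surface tensions. Let $\ck:=\frac12\int_{\Sp}|\vartheta_n|^{2s}$, so that $\ck=1$ if $n=1$, and let $[w]^2:=\iint|w(t)-w(t')|^2|t-t'|^{-1-2s}\,dt\,dt'$. For $-1\le\gamma_1\le\gamma_2\le1$ we set
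\[
\Theta(\gamma_1,\gamma_2):=
\begin{cases}
2\ck\,(\gamma_2-\gamma_1)^2&\text{if }s=\frac12,\\[2pt]
\displaystyle\inf_w\Big\{\ck[w]^2+\int_{\{\gamma_1<w<\gamma_2\}}W(w)\,dt\Big\}&\text{if }s>\frac12,
\end{cases}
\]
where $w:\R\to\R$ is nondecreasing with limits $\gamma_1$ and $\gamma_2$. We write
\[
c_\star:=\Theta(-1,1),\qquad \Psi(-1,\gamma):=\Theta(-1,\gamma),\qquad\Psi(1,\gamma):=\Theta(\gamma,1).
\]
Let $X_\star$ be the set of $u\in X$ which equal $\chi_E-\chi_{E^c}$ in $\Omega$, with $\per(E,\Omega)<\infty$. On $\partial\Omega$, $u$ denotes the inner trace. We define
\[
\F^{(1)}(u):=c_\star\per(E,\Omega)+\int_{\partial\Omega}\Psi(u,g)\,d\HH\quad\text{if }u\in X_\star,
\]
and $\F^{(1)}:=+\infty$ in $X\setminus X_\star$. Also, $m_1:=\min\F^{(1)}$, and $\U_1$ is the set of minimizers.

\begin{theorem}\label{T1}
For all $n\ge1$ and $s\in[\frac12,1)$ we have $m_\eps=\eps m_1+o(\eps)$.
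\end{theorem}

The next term sees the long-range interactions again. For $u\in X_\star$, let $J_u:=(\partial^*E\cap\Omega)\cup\partial\Omega$, with unit normal $\nu$ and one-sided traces $u^-\le u^+$. On $\partial\Omega$ these traces are $u$ and $g$, in some order. For $h\in\R^n$ we set
\[
D_h(u):=\int_{\Omega\cup(\Omega-h)}|u(x+h)-u(x)|^2dx,\qquad S_h(u):=\int_{J_u}(u^+-u^-)^2\,|h\cdot\nu|\,d\HH,
\]
and
\[
\F^{(2)}(u):=
\begin{cases}
\displaystyle\int_{\R^n}\frac{D_h(u)-\chi_{\{|h|<1\}}S_h(u)}{|h|^{n+1}}\,dh+\int_{J_u}\Theta_0(u^-,u^+)\,d\HH&\text{if }s=\frac12,\\[10pt]
\displaystyle\int_{\R^n}\frac{D_h(u)-S_h(u)}{|h|^{n+2s}}\,dh&\text{if }s>\frac12 .
\end{cases}
\]
By Lemma \ref{L:DS} below, $\F^{(2)}(u)\in[-\infty,\infty)$ is well defined. The core energy is
\begin{equation}\label{core}
\Theta_0(\gamma_1,\gamma_2):=(\gamma_2-\gamma_1)^2\!\int_{\Sp}\!|\vartheta_n|\ln|\vartheta_n|
+\inf_\mu\Big\{\int W\,d\mu-4\ck\iint_{\gamma_1<a<b<\gamma_2}\!\!\big(1+\ln\mu((a,b])\big)\,da\,db\Big\},
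\end{equation}
where $\mu$ ranges over the Radon measures on $(\gamma_1,\gamma_2)$ with $\int W\,d\mu<\infty$.

\begin{theorem}\label{T2}
Let $n\ge1$. Assume that either $s=\frac12$, or $s\in(\frac12,1)$ and $|g|<1$ on $\partial\Omega$. Then $m_2:=\min_{\U_1}\F^{(2)}$ is attained and finite, and
\[
m_\eps=\eps m_1+\frac{\eps}{|\ln\eps|}\big(m_2+o(1)\big)\ \text{ if }s=\tfrac12,\qquad
m_\eps=\eps m_1+\eps^{2s}\big(m_2+o(1)\big)\ \text{ if }s>\tfrac12 .
\]
Moreover, every limit point of minimizers of $\E_\eps$ minimizes $\F^{(2)}$ in $\U_1$.
\end{theorem}

The term $\eps^{2s}$ is really present. For instance, if $s>\frac12$ and $g$ is a constant in $(-1,1)$, then $\U_1$ consists of functions which are constant in $\Omega$. For these, $D_h\le S_h$, strictly when $|h|$ is large, and so $m_2<0$. In particular, there is in general no expansion of order two in integer powers of $\eps$.

The hypothesis $|g|<1$ in Theorem \ref{T2} is the one in \cite{DPVV}, and we do not know whether it can be dropped when $s>\frac12$. We do not treat $s<\frac12$, for which we refer to \cite{DPVV,DVV}.

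\subsection{Asymptotic development}

The results above come from a development by $\Gamma$-convergence in the sense of \cite{AB}. The term of order zero is computed in \cite[Lemma 2.1]{DPVV}, and its minimum is $0$.

\begin{theorem}\label{T3}
For all $n\ge1$ and $s\in[\frac12,1)$, the functionals $\E_\eps/\eps=G_\eps/\Lambda_\eps$ $\Gamma$-converge in $X$ to $\F^{(1)}$.
\end{theorem}

\begin{theorem}\label{T4}
Under the assumptions of Theorem \ref{T2}, $\F^{(2)}$ is finite on $\U_1$, and $G_\eps-\Lambda_\eps m_1$ $\Gamma$-converges in $X$ to the functional equal to $\F^{(2)}$ on $\U_1$ and to $+\infty$ elsewhere.
\end{theorem}

The local counterpart of Theorem \ref{T3} is in \cite{ORS}, and local second-order expansions with Dirichlet data are in \cite{FKL}. For the related model of boundary vortices, where the singularities are points, a second-order expansion with renormalized and core energies is given in \cite{IK}.

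We prove Theorem \ref{T3} by slicing in all directions, with a direction-dependent share of the potential. Slicing of Gagliardo energies is used, without boundary data, in \cite{DFL,BP}. The convex description of profiles through their level sets follows ideas of Alberti and Bellettini \cite{ABe,A}.

For Theorem \ref{T4}, the error made at scale $\eps$ must be smaller than a power of $\eps$, and blow-up arguments do not give this. We rely on two tools. The first is an exact inequality of Modica--Mortola type for Gaussian kernels, Lemma \ref{L:gauss}. It rests on a gradient bound of Bakry and Ledoux \cite{BL}. For a single set, the use of this bound to control a perimeter is due to Neeman \cite{N}; we need a version for two nested sets. The second tool is an identity which factors out the boundary layers, in the spirit of \cite{LM} and of the ground state representation in \cite{FLS}. The half-line profiles that it involves were introduced in \cite{DPVV}. The upper bound uses a regularity estimate of Naber and Valtorta \cite{NV}.

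\subsection{Organization of the paper}

Section \ref{S:not} contains notation and preliminary facts, and Theorems \ref{T1} and \ref{T3} are proved in Section \ref{S:first}. The Gaussian inequality is in Section \ref{S:gauss}, and it is applied to $s=\frac12$ in Section \ref{S:half}. From then on $s>\frac12$. We study the boundary layers in Section \ref{S:1D} and factor them out in Section \ref{S:fact}. The lower and upper bounds are in Sections \ref{S:low} and \ref{S:up}, where we complete the proofs of Theorems \ref{T2} and \ref{T4}.

\section{Notation and preliminary observations}\label{S:not}

We set $\alpha:=2s-1$, $K(h):=|h|^{-n-2s}$ and $\jb t:=1+\max\{t,0\}$. Note that
\[
\int_{\R^n}f(h_n)K(h)\,dh=\ck\int_\R f(t)|t|^{-1-2s}dt,
\]
and that the double integral in $G_\eps$ equals $\int D_h(u)K(h)\,dh$. In double integrals, $\dd f:=f(x)-f(y)$ and $K$ stands for $K(x-y)$. We omit $d\HH$. The constants $C,c>0$ may depend on the data and on the limit function, but not on $\eps$ or on the parameter $\delta$ used below. The symbol $o(1)$ refers to $\eps\searrow0$ with $\delta$ fixed.

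Let $d$ be the signed distance from $\partial\Omega$, positive in $\Omega$, and $\Omega_r:=\{0<d<r\}$. We fix $d_0>0$ such that $d\in C^2(\{|d|<3d_0\})$. In this set we use the coordinates $(y,t):=y+t\nu(y)$, where $y\in\partial\Omega$ and $\nu$ is the inner normal. Their Jacobian is $1+O(t)$. We redefine $g$ inside $\Omega$ so that it is Lipschitz in $\R^n$, $g(y,t)=g(y)$ for $0<t<2d_0$, and $\sup_\Omega|g|\le\max_{\partial\Omega}|g|$.

We use the following compactness result \cite[Proposition 3.3]{SV}:
\begin{equation}\label{comp}
\text{if $G_\eps(u_\eps)\le C\Lambda_\eps$, then a subsequence of $u_\eps$ converges to an element of $X_\star$.}
\end{equation}
The case $n=1$ follows from the case $n=2$ by adding a dummy variable.

\subsection{Profiles as measures}

Let $w:\R\to\R$ have limits $\gamma_1<\gamma_2$ at $-\infty$ and $+\infty$. We define a measure on $(\gamma_1,\gamma_2)$ by $\mu_w((a,b]):=|\{a<w\le b\}|$. The number $|w(t)-w(t')|^2$ is twice the area of the set of pairs $a<b$ lying between $w(t)$ and $w(t')$. Hence, integrating over $\gamma_1<a<b<\gamma_2$, for $h>0$,
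\begin{equation}\label{lev}
\int_\R|w(t+h)-w(t)|^2dt\ge2\iint\big|\{t: w(t)\le a,\ w(t+h)>b\}\big|\ge2\iint\big(h-\mu_w((a,b])\big)_+ .
\end{equation}
The last step uses $\int(\chi_{\{w>b\}}(t+h)-\chi_{\{w>a\}}(t))\,dt=h-\mu_w((a,b])$. Equality holds if $w$ is nondecreasing, and every Radon measure is $\mu_w$ for such a $w$. Therefore, for $s>\frac12$,
\begin{equation}\label{Imu}
\Theta(\gamma_1,\gamma_2)=\inf_\mu\mathcal I(\mu),\qquad
\mathcal I(\mu):=\frac{2\ck}{s\alpha}\iint\mu((a,b])^{-\alpha}\,da\,db+\int W\,d\mu .
\end{equation}
For $s=\frac12$ we will use that
\begin{equation}\label{log}
0\le\int_0^R\frac{(h-\Delta)_+}{h^2}\,dh-\Big(\ln\frac R\Delta-1\Big)\le\frac\Delta R\qquad\text{for all }R,\Delta>0.
\end{equation}
The function $\Theta_0$ is bounded, because $\mu((a,b])\le\int W\,d\mu/\min_{[a,b]}W$.

We call a profile \emph{simple} if it is monotone, Lipschitz, and constant on two half-lines. The infima in \eqref{Imu} and \eqref{core} can be restricted to simple profiles. To see this, replace $\mu$ with $\mu|_{(\gamma_1+\eta',\gamma_2-\eta')}+\eta\,da$, and send $\eta'\searrow0$ and then $\eta\searrow0$.

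\subsection{The sharp interface problem}

We write $D_h=D_h^i+D_h^b$, where $D_h^i$ collects the points with $x,x+h\in\Omega$. Similarly, $S_h=S_h^i+S_h^b$, where $S^i_h$ is the contribution of $\partial^*E\cap\Omega$.

\begin{lemma}\label{L:DS}
If $u\in X_\star$ and $|h|\le1$, then $D_h\le S_h+C|h|^2$ and $D_h^i\le S_h^i+C|h|^2$.
\end{lemma}

\begin{proof}
Consider the segments $[x,x+h]$. Those which cross $\partial^*E\cap\Omega$ contribute at most $S_h^i$. If a segment crosses $\partial\Omega$ twice, then $|h\cdot\nu|\le C|h|^2$ at the crossing points, so these segments contribute $O(|h|^2)$. Any other segment which contributes crosses $\partial\Omega$ at a single point $y$. It does not count in $D_h^i$, and the integrand is at most $(u(y)-g(y))^2+C|h|$.
\end{proof}

\begin{lemma}\label{L:cap}
Let $r\in[0,d_0]$, and let $U$ be a $BV$ function on $\{d>r\}$ with values in $[0,1]$. Then
\begin{equation}\label{cap}
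c_\star|DU|(\{d>r\})+\int_{\partial\Omega}\Big(\Psi(1,g)\,U(y,r)+\Psi(-1,g)\big(1-U(y,r)\big)\Big)\ge m_1-Cr .
\end{equation}
\end{lemma}

\begin{proof}
For $r=0$ this is the coarea formula. In general, compose $U$ with a diffeomorphism from $\Omega$ onto $\{d>r\}$ which maps $y\in\partial\Omega$ to $(y,r)$ and has differential $\mathrm{Id}+O(r)$.
\end{proof}

\section{Computation of $\F^{(1)}$}\label{S:first}

For $s=\frac12$ we also need truncated energies. Let $\zeta:(0,\infty)\to[0,1]$ be nonincreasing, with $L_\zeta:=\int_0^\infty(\zeta(r)-\chi_{(0,1)}(r))\frac{dr}r$ finite. We denote by $G_\eps^\zeta$ the energy $G_\eps$ with kernel $\zeta(|h|/\eps)K(h)$.

\subsection{The $\liminf$ inequality}

\begin{proposition}\label{P:liminf}
Let $u_\eps\to u\in X_\star$. Then $\liminf G_\eps(u_\eps)/\Lambda_\eps\ge\F^{(1)}(u)$. If $s=\frac12$, we also have
\begin{equation}\label{coreinf}
\liminf_{\eps\searrow0}G_\eps^\zeta(u_\eps)\ge L_\zeta\,\F^{(1)}(u)+\int_{J_u}\Theta_0(u^-,u^+).
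\end{equation}
\end{proposition}

\begin{proof}
Passing to a subsequence, we may assume that the restrictions $w_\eps$ of $u_\eps$ to almost every line converge in $L^1_{\rm loc}$ to the restriction $w$ of $u$. Almost every line meets $J_u$ transversally at finitely many points, and there the one-sided limits of $w$ are $u^\pm$.

\step{Step 1} (One jump).
Let $I$ be an interval of the line which meets $J_u$ only at $t=0$, with left and right limits $\gamma_1<\gamma_2$. Let $H_\eps$ be $\ck$ times the one-dimensional Gagliardo energy of $w_\eps$ on $(I\times I)\cap Q_\Omega$, plus $\eps^{-2s}\int_{I\cap\Omega}W(w_\eps)$. Let $\eps\mu_\eps$ be the image under $w_\eps$ of the Lebesgue measure on $I\cap\Omega$.

Fix $\eta>0$ and consider levels $\gamma_1+\eta<a<b<\gamma_2-\eta$. Take $\phi\in C^1_c(I;[0,1])$ with $\phi=1$ in $(-h_0,h_0)$. We choose it so that, in the $h_0$-neighborhood of its support, $w$ is within $\eta/2$ of its one-sided limits. For $0<h<h_0$, the set of $t$ in the support of $\phi$ with $w_\eps(t)\le a$ and $w_\eps(t+h)>b$ has measure at least
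\[
\int\big(\phi(t-h)-\phi(t)\big)\chi_{\{w_\eps>b\}}\,dt-\eps\mu_\eps((a,b])=(1-o(1))h-\eps\mu_\eps((a,b]),
\]
uniformly in $a$, $b$, $h$. For such $t$, the points $t$ and $t+h$ are not both outside $\Omega$. Thus, as in \eqref{lev},
\begin{equation}\label{H}
\eps^{\alpha}H_\eps\ge4\ck\iint\int_0^{h_0/\eps}\frac{\big((1-o(1))h-\mu_\eps((a,b])\big)_+}{h^{1+2s}}\,dh\,da\,db+\int W\,d\mu_\eps .
\end{equation}
Suppose that $H_\eps\le C\Lambda_\eps$. If $s>\frac12$, a subsequence of $\mu_\eps$ converges vaguely in $(\gamma_1,\gamma_2)$ to some $\mu$. By Fatou's Lemma, and sending $\eta\searrow0$,
\begin{equation}\label{onejump}
\liminf H_\eps/\Lambda_\eps\ge\Theta(\gamma_1,\gamma_2).
\end{equation}
If $s=\frac12$, then $\mu_\eps((a,b])\le C_\eta|\ln\eps|$, and \eqref{onejump} follows from \eqref{H} and \eqref{log}.

For the truncated energy, a factor $\zeta(h)$ appears in \eqref{H}, and we use vague convergence again. Since $\zeta$ is an average of functions $\chi_{(0,R)}$, \eqref{log} gives the lower bound $\Theta L_\zeta+\Theta_{00}$, where $\Theta_{00}$ is the infimum in \eqref{core}.

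\step{Step 2} (Slicing).
Fix an open set $O$ and a unit vector $e$. The part of $G_\eps$ coming from $O\times O$ and from $O\cap\Omega$ equals
\[
\frac1{2\ck}\int_{\Sp}\int_{\vartheta^\perp}\Big(\ck\,\big(\text{Gagliardo energy of the slice}\big)+\frac{|\vartheta\cdot e|^{2s}}{\eps^{2s}}\int W(w_\eps)\Big).
\]
We apply Step 1 around each jump, with $\eps/|\vartheta\cdot e|$ in place of $\eps$. By Fatou's Lemma and the area formula, the lower limit of this energy divided by $\Lambda_\eps$ is at least $\int_{J_u\cap O}\phi_e$, where
\[
\phi_e:=\frac{\Theta(u^-,u^+)}{2\ck}\int_{\Sp}|\vartheta\cdot e|^{\alpha}\,|\vartheta\cdot\nu| .
\]
In the truncated case, the change of $\eps$ replaces $L_\zeta$ with $L_\zeta+\ln|\vartheta\cdot e|$, and the density becomes
\[
\phi_e:=\frac1{2\ck}\int_{\Sp}\big(\Theta_{00}+\Theta L_\zeta+\Theta\ln|\vartheta\cdot e|\big)_+|\vartheta\cdot\nu| .
\]
These densities are nonnegative and continuous in $e$. For $e=\nu$, the first equals $\Theta$ and the second is at least $\Theta L_\zeta+\Theta_0$. To conclude, we add the estimates for finitely many disjoint open sets $O_i$ and vectors $e_i$, chosen so that $\nu$ is close to $e_i$ on most of $J_u\cap O_i$ and the $O_i$ cover most of $J_u$.
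\end{proof}

\subsection{The $\limsup$ inequality}

\begin{proposition}\label{P:limsup}
Let $u\in X_\star$. There exist $u_\eps\to u$ such that $\limsup G_\eps(u_\eps)/\Lambda_\eps\le\F^{(1)}(u)$ and, if $s=\frac12$,
\[
\limsup_{\eps\searrow0}\big(G_\eps(u_\eps)-|\ln\eps|\,\F^{(1)}(u)\big)\le\F^{(2)}(u).
\]
\end{proposition}

\begin{proof}
By a diagonal argument, we may allow an arbitrarily small error.

\step{Step 1} (Construction).
We extend $E$ by reflection to a bounded set of finite perimeter with $|D\chi_E|(\partial\Omega)=0$. Let $q$ be an almost optimal simple profile from $-1$ to $1$, constant for $t\ge R_0$ and for $t\le-R_0$. Let $\phi$ be a radial mollifier which is positive exactly in $B_{2R_0}$. The function $t\mapsto\int_{\{h_n<t\}}\phi$ has positive derivative on $[-R_0,R_0]$, so there is a Lipschitz map $\Xi:[0,1]\to[-1,1]$ which transforms it into $q$. We set $v_\eps:=\Xi(\phi_\eps*\chi_E)$.

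Next, consider profiles $1+(\gamma-1)z(t)$, where $z$ is a simple profile from $1$ to $0$ with $\{z=1\}=(-\infty,0]$. For fixed $z$, their energy is continuous in $\gamma$. Hence countably many $z$ suffice to compute the infimum for all $\gamma$. So there are finitely many $z_i$ and a Lipschitz partition of unity $\phi_i$ such that $1+(g(y)-1)\sum_i\phi_i(y)z_i$ is almost optimal after integration over $y\in\partial\Omega$. We set
\[
w_+:=1+(g-1)\sum_i\phi_i\,z_i(d/\eps),
\]
we define $w_-$ likewise for the phase $-1$, and we put $u_\eps:=\frac{1+v_\eps}2w_++\frac{1-v_\eps}2w_-\in X$.

Then $\|u_\eps-u\|_{L^1}\le C\eps$, $|\nabla u_\eps|\le C/\eps$, and $\nabla u_\eps$ is bounded in $L^1_{\rm loc}$. Therefore
\begin{equation}\label{dom}
\eps^{-1}D_{\eps h}(u_\eps)\le C\min\{|h|,|h|^2\},\qquad D_h(u_\eps)\le D_h(u)+C\eps .
\end{equation}

\step{Step 2} (Blow-up).
By De Giorgi's structure theorem, for almost every $y\in J_u$ the functions $u_\eps(y+\eps x)$ converge locally uniformly to $q_y(x\cdot\nu)$, where $q_y$ is the corresponding simple profile. We claim that, for each $h$,
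\begin{equation}\label{blow}
\frac{D_{\eps h}(u_\eps)}\eps\to\int_{J_u}\int_\R|q_y(t+h\cdot\nu)-q_y(t)|^2dt,\qquad\frac1\eps\int_\Omega W(u_\eps)\to\int_{J_u}\int W(q_y)\,dt,
\end{equation}
where on $\partial\Omega$ the last integral is over $t>0$.

Let $\mathfrak m$ be the restriction of $\HH$ to $\partial^*E\cup\partial\Omega$, and let $f_\eps$ be either of the two integrands. By the relative isoperimetric inequality, $f_\eps(x)\le C\eps^{1-n}\mathfrak m(B_{R\eps}(x))$ for some large $R$ depending on $h$. By Fubini's Theorem,
\[
\frac1\eps\int f_\eps\,dx=\int\Big(\int_{B_{R\eps}(y)}\frac{f_\eps(x)}{\eps\,\mathfrak m(B_{R\eps}(x))}\,dx\Big)d\mathfrak m(y).
\]
The inner integral is bounded, and it vanishes for small $\eps$ if $y\notin\overline\Omega$. At almost every $y\in J_u$ it converges to its value for the planar blow-up, which is the one-dimensional integral in \eqref{blow}. This proves the claim.

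\step{Conclusion}
If $s>\frac12$, we integrate \eqref{blow} against $K$, using \eqref{dom}. If $s=\frac12$, we do so only for $|h|<R$. By \eqref{lev} and \eqref{log}, the potential energy and the interactions of range less than $R\eps$ converge to $\F^{(1)}(u)\ln R+\int_{J_u}\Theta_0$, up to $O(1/R)$ and to the error made in choosing the profiles. By \eqref{dom}, the other interactions are at most
\[
\F^{(1)}(u)\ln\frac1{R\eps}+\int_{\{|h|>R\eps\}}\big(D_h(u)-\chi_{\{|h|<1\}}S_h(u)\big)K\,dh+\frac CR .
\]
We send $\eps\searrow0$ and then $R\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T3}}

Both follow from \eqref{comp} and Propositions \ref{P:liminf} and \ref{P:limsup}.\qed

\section{A Modica--Mortola inequality for Gaussian kernels}\label{S:gauss}

Let $\varphi_\rho$ be the centered Gaussian density on $\R^n$ with covariance $\rho^2\mathrm{Id}$. Let $\Phi$ be the standard normal distribution function and $\bar\Phi:=1-\Phi$. By homogeneity,
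\[
K=c_K\int_0^\infty\rho^{-1-2s}\,\varphi_\rho*\varphi_\rho\,d\rho
\]
for a constant $c_K$, which equals $\sqrt\pi\,\ck$ if $s=\frac12$. We write $K=K^{<\delta}+K^{>\delta}$ by splitting this integral at $\rho=\delta$. The kernel $K^{>\delta}$ is bounded, and it increases to $K$ as $\delta\searrow0$.

\begin{lemma}\label{L:gauss}
Let $\rho>0$, $\Delta\ge0$ and $F'\subset F\subset\R^n$. Set $f:=\varphi_\rho*\chi_F$, $f':=\varphi_\rho*\chi_{F'}$, and
\[
\lambda:=\bar\Phi\Big(\frac\Delta{\sqrt2\rho}\Big),\qquad\sss:=\sqrt2\rho\,\Phi'\Big(\frac\Delta{\sqrt2\rho}\Big),\qquad e:=f'(1-f)+\lambda(f-f').
\]
Then there is a Lipschitz function $U:\R^n\to[0,1]$ such that, pointwise,
\begin{equation}\label{MM}
\sss\,|\nabla U|\le e\qquad\text{and}\qquad\sss\,\Big|U-\frac{f+f'}2\Big|\le C(\rho+\Delta)\,e .
\end{equation}
If $\Delta=0$ and $F=F'$, then $U=H(f)$, where $H$ is a fixed Lipschitz function with $H(0)=0$ and $H(1-t)=1-H(t)$.
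\end{lemma}

\begin{proof}
By scaling, let $\rho=1$. Write $f=\Phi(p)$ and $f'=\Phi(q)$, where the values $\pm\infty$ are allowed. A directional derivative of $f$ at $z$ is the Gaussian integral of a coordinate function over $F-z$. Among sets of given Gaussian measure, this integral is largest for a half-space. Hence $|\nabla f|\le\Phi'(p)$. This is the bound of \cite{BL}, and it gives $|\nabla p|\le1$ and $|\nabla q|\le1$.

Define
\[
\psi(p):=\int_{-\infty}^p\Phi'(r)\big(\lambda-\Phi(r-\Delta)\big)\,dr .
\]
By the choice of $\lambda$ we have $\psi(+\infty)=0$. Since $\psi$ first increases and then decreases, $0\le\psi\le\min\{\lambda\Phi,\bar\Phi\}$. We claim that
\begin{equation}\label{dual}
\Phi(q)\bar\Phi(p)+\lambda\big(\Phi(p)-\Phi(q)\big)\ge\psi(p)+\psi(-q),\quad\text{with equality if }p=q+\Delta .
\end{equation}
Indeed, the derivative in $p$ of the difference is $\Phi'(p)(\Phi(p-\Delta)-\Phi(q))$, so the minimum in $p$ is at $p=q+\Delta$. Along this line the difference has zero derivative, and it vanishes at $-\infty$.

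Integrating the equality case in $q$ gives $2\int_\R\psi=\sss$. We set
\[
U_1:=\frac2\sss\int_{-\infty}^p\psi,\qquad U_2:=1-\frac2\sss\int_{-\infty}^{-q}\psi,\qquad U:=\frac{U_1+U_2}2 .
\]
The first inequality in \eqref{MM} now follows from \eqref{dual}.

For the second, the symmetry $(f,f')\mapsto(1-f',1-f)$ shows that it suffices to estimate $\sss|U_1-f|$. Note that $\lambda\le\frac12$ and $\sss\le C(1+\Delta)\lambda$. Since $e$ is affine in $f'\in[0,f]$, we have $e\ge f\min\{\lambda,1-f\}$. If $f\le\frac12$, then $e\ge\lambda f$ and $\sss U_1\le2\lambda\int_{-\infty}^p\Phi\le C\lambda f$. If $f\ge\frac12$, then $e\ge\frac12\min\{\lambda,1-f\}$, while $\sss(1-U_1)$ and $\sss(1-f)$ are at most $\min\{\sss,C(1-f)\}$. The estimate follows in both cases.

The last statement holds because $\psi=\frac12\Phi\bar\Phi$ when $\Delta=0$.
\end{proof}

\section{Computation of $\F^{(2)}$ for $s=\frac12$}\label{S:half}

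In this section $s=\frac12$, and $\mathcal D_\rho(u):=c_K\int D_h(u)\,(\varphi_\rho*\varphi_\rho)(h)\,dh$.

\begin{lemma}\label{L:sharp}
If $u\in X$ takes only the values $\pm1$ in $\Omega$, then $\mathcal D_\rho(u)\ge\rho(m_1-C\sqrt\rho)$ for small $\rho$, with $C$ independent of $u$.
\end{lemma}

\begin{proof}
Let $f_+$, $f_-$, $f_0$ be the convolutions of $\varphi_\rho$ with the characteristic functions of $\Omega\cap\{u=1\}$, $\Omega\cap\{u=-1\}$, $\Omega^c$. We write $\varphi_\rho*\varphi_\rho(x-y)=\int\varphi_\rho(x-z)\varphi_\rho(y-z)\,dz$, and we replace the exterior values of $u$ with $g(z)$, at a cost $O(\rho^2)$. Up to this error, and since $f_++f_-+f_0=1$,
\begin{align*}
\frac{\mathcal D_\rho(u)}{2c_K}&=\int\big(4f_+f_-+(1-g)^2f_+f_0+(1+g)^2f_-f_0\big)\,dz\\
&=\int\big(2(1-g)f_+(1-f_+)+2(1+g)f_-(1-f_-)-(1-g^2)f_0(1-f_0)\big)\,dz .
\end{align*}
Let $r:=\sqrt\rho$ and $\sss:=\rho/\sqrt\pi$. For $|t|<r$ we have $f_0(y,t)=\bar\Phi(t/\rho)+O(\rho)$, and for $|d|\ge r$ all the Gaussian tails are $O(\rho^{10})$. Hence the last term contributes $-\sss\int_{\partial\Omega}(1-g^2)+O(\rho r)$.

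By Lemma \ref{L:gauss}, $f_\pm(1-f_\pm)\ge\sss|\nabla H(f_\pm)|$. Let $U:=H(f_+)$. In $\{d>r\}$ we have $f_-=1-f_++O(\rho^{10})$, so the first two terms are at least $4\sss|\nabla U|-C\rho^{10}$. In $\{|d|<r\}$ we keep only the normal derivatives and integrate them from $t=-r$ to $t=r$. This gives at least
\[
\sss\int_{\partial\Omega}\Big(2(1-g)U(y,r)+2(1+g)\big(1-U(y,r)\big)\Big)-C\rho r .
\]
Now $2(1-g)U+2(1+g)(1-U)-(1-g^2)=(1-g)^2U+(1+g)^2(1-U)$, and $2c_K\sss=2\ck\rho$. The claim therefore follows from \eqref{cap}.
\end{proof}

\begin{proposition}\label{P:half}
If $u_\eps\to u\in\U_1$, then $\liminf\,(G_\eps(u_\eps)-m_1|\ln\eps|)\ge\F^{(2)}(u)>-\infty$.
\end{proposition}

\begin{proof}
We may assume that $G_\eps(u_\eps)\le m_1|\ln\eps|+C$. We have $K^{<\delta}(h)=\zeta(|h|/\delta)K(h)$ with $\zeta$ as in Section \ref{S:first}. For $R>1$ and $\zeta_R:=\zeta(\cdot/R)$,
\begin{equation}\label{three}
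G_\eps(u_\eps)=G_\eps^{\zeta_R}(u_\eps)+\int_{R\eps}^\delta\mathcal D_\rho(u_\eps)\frac{d\rho}{\rho^2}+\int D_h(u_\eps)K^{>\delta}dh .
\end{equation}
Let $P:=\eps^{-1}\int_\Omega W(u_\eps)$, so that $\|u_\eps-\sgn u_\eps\|^2_{L^2(\Omega)}\le C\eps P$. The triangle inequality for $\mathcal D_\rho^{1/2}$ and Lemma \ref{L:sharp} give
\[
\mathcal D_\rho(u_\eps)\ge\rho(m_1-C\sqrt\rho)-C\sqrt{\rho\eps P}.
\]
So the middle term in \eqref{three} is at least $m_1\ln\frac\delta{R\eps}-C\sqrt\delta-C\sqrt{P/R}$. Since the first term is at least $P$, one fixed choice of $R$ and $\delta$ shows that $P$ is bounded.

We now use \eqref{coreinf}, together with $L_{\zeta_R}=L_\zeta+\ln R$, and send $R\to\infty$:
\[
\liminf\big(G_\eps(u_\eps)-m_1|\ln\eps|\big)\ge\int_{J_u}\Theta_0+m_1(L_\zeta+\ln\delta)+\int D_h(u)K^{>\delta}dh-C\sqrt\delta .
\]
Here
\[
m_1(L_\zeta+\ln\delta)=\int S_h(u)\big(K^{<\delta}-\chi_{\{|h|<1\}}K\big)dh\ge-\int_{\{|h|<1\}}S_h(u)K^{>\delta}dh .
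\]
Sending $\delta\searrow0$, by Lemma \ref{L:DS} and monotone convergence, we obtain the lower bound. The estimate for a fixed $\delta$, applied to the sequence of Proposition \ref{P:limsup}, shows that $\F^{(2)}(u)>-\infty$.
\end{proof}

\section{Connections at the boundary for $s\in(\frac12,1)$}\label{S:1D}

From now on $s>\frac12$ and $|g|<1$ on $\partial\Omega$. Reducing $d_0$, we have $|g|\le\gamma_0<1$ in $\{d>-3d_0\}$. All estimates are uniform for $|\gamma|\le\gamma_0$. We extend $W$ to $\R$ by its second-order Taylor polynomials at $\pm1$, and we set
\[
\LL w(t):=\ck\ \mathrm{P.V.}\!\int_\R\frac{w(t)-w(t')}{|t-t'|^{1+2s}}\,dt'.
\]

\subsection{Optimal profiles}

The functional $\mathcal I$ in \eqref{Imu} is strictly convex. It is also coercive and lower semicontinuous for the vague topology, so it has a unique minimizer.

For $(\gamma_1,\gamma_2)=(-1,1)$, by \eqref{lev}, the minimizer corresponds to the heteroclinic $u_0$ of \cite[Theorem 2]{PSV}. We normalize it by $u_0(0)=0$. That result states that $u_0\in C^2(\R)$ and
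\begin{equation}\label{u0}
|u_0(t)-\sgn t|\le C\jb{|t|}^{-2s},\qquad0<u_0'(t)\le C\jb{|t|}^{-1-2s}.
\end{equation}
Let $T:=u_0^{-1}$. Adding a Dirac mass at $t$ to the minimizing measure, or multiplying this measure by a constant, we find that
\begin{equation}\label{EL}
\frac{2\ck}s\iint_{a<t\le b}\big(T(b)-T(a)\big)^{-2s}\le W(t),\qquad\frac{4\ck}\alpha\iint_{a<b}\big(T(b)-T(a)\big)^{-\alpha}=c_\star .
\end{equation}

The minimizer on $(\gamma,1)$ is finite near $\gamma$, since $W(\gamma)>0$. It gives a nondecreasing profile $\omega_+(\cdot,\gamma)$, which we translate so that $\{\omega_+>\gamma\}=(0,\infty)$. Likewise, $\omega_-(\cdot,\gamma)$ equals $\gamma$ for $t\le0$ and decreases to $-1$. Let $\G(w):=\ck[w]^2+\int_0^\infty W(w)$.

\begin{lemma}\label{L:omega}
Let $\sigma=\pm1$ and $\omega:=\omega_\sigma(\cdot,\gamma)$. Then $4\LL\omega+W'(\omega)=0$ in $(0,\infty)$ and, for $t>0$,
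\begin{gather}
|\omega-\gamma|\ge c\min\{t,1\},\qquad|\omega-\sigma|\le C\jb t^{-2s},\qquad|\omega'|\le C/t,\label{om1}\\
\lim_{t\to\infty}t^{2s}W'(\omega(t))=-\frac{2\ck}s(\sigma-\gamma).\label{om2}
\end{gather}
For every $\psi\in H^s(\R)$ which vanishes in $(-\infty,0]$,
\begin{equation}\label{coer}
\G(\omega+\psi)-\Psi(\sigma,\gamma)\ge c\min\{1,\|\psi\|_{H^s}^2\}.
\end{equation}
Moreover, $\phi:=\omega_\sigma(\cdot,\gamma)-\omega_\sigma(\cdot,\gamma')$ satisfies
\begin{equation}\label{Lip}
|\phi(t)|\le C|\gamma-\gamma'|\jb t^{-2s}\ \text{ in }\R,\qquad|\phi'(t)|\le C|\gamma-\gamma'|/t\ \text{ for }t>0 .
\end{equation}
Finally, $|u_0(t)-\sgn t|\ge c\jb{|t|}^{-2s}$.
\end{lemma}

\begin{proof}
Let $\sigma=1$. We use the interior regularity theory for $\LL$ (see \cite{RS}) in the following form: if $f$ is bounded and $|\LL f|\le Mt^{-2s}$ in $(0,\infty)$, then $|f'|\le C(M+\|f\|_\infty)/t$. It also gives $\omega\in C^2(0,\infty)$.

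\step{Step 1} (Minimality and bounds).
Let $w=\gamma$ in $(-\infty,0]$ and $w(+\infty)=1$. Treating separately the levels in $(\gamma,1)$ and those below $\gamma$, we obtain from \eqref{lev} that
\begin{equation}\label{split}
\G(w)\ge\Psi(1,\gamma)+\ck[(w-\gamma)_-]^2+\int_{\{t>0,\ w\le\gamma\}}W(w).
\end{equation}
Thus $\omega$ minimizes $\G$, and it solves the equation. Any minimizer is monotone, by the equality case in \eqref{lev}, and so it coincides with $\omega$.

Let $\bar u:=u_0(\cdot+T(\gamma))$. Replacing $(\omega,\bar u)$ with $(\max\{\omega,\bar u\},\min\{\omega,\bar u\})$ does not increase the sum of the half-line and whole-line energies. By uniqueness, $\omega\ge\bar u$. (This comparison is obtained by sliding in \cite{DPVV}.) Together with \eqref{u0} and interior regularity, it gives \eqref{om1}.

As $R\to\infty$, the function $\omega(Rt)$ converges to a step function. Hence $R^{2s}W'(\omega(Rt))$ converges to $-\frac{2\ck}s(1-\gamma)t^{-2s}$ in the sense of distributions in $(0,\infty)$. Since $W'(\omega(t))$ is monotone for large $t$, \eqref{om2} follows. Combined with $\bar u\le\omega$, it gives the last claim of the lemma.

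\step{Step 2} (Compactness).
Rescaling profiles by $w\mapsto1-\theta(1-w)$ shows that $\Psi(1,\cdot)$ is Lipschitz in $[-\gamma_0,\gamma_0]$. Let $\gamma_j\to\gamma$, and let $w_j$ be admissible for $\gamma_j$, with $\G(w_j)-\Psi(1,\gamma_j)\to0$. By \eqref{split} and the embedding into $C^{s-1/2}$, we have $(w_j-\gamma_j)_-\to0$ uniformly. Any locally uniform limit $w$ of $w_j$ satisfies $w\ge\gamma$ and $\G(w)\le\Psi(1,\gamma)$. So $w(+\infty)=1$, and $w=\omega$.

Both parts of the energy then converge, which gives $[w_j-\omega]\to0$. Since $W(w_j)\ge c(1-w_j)^2$, also $w_j-\omega\to0$ in $L^2(0,\infty)$. In particular, $\omega$ depends continuously on $\gamma$ in the uniform norm.

\step{Step 3} (Stability).
By minimality, the form $\mathcal Q(\psi):=\ck[\psi]^2+\frac12\int W''(\omega)\psi^2$ is nonnegative. Suppose that it is not coercive on the functions in $H^s$ which vanish in $(-\infty,0]$. Since $W''(\omega)\to W''(1)>0$, compactness gives $\psi\ne0$ with $\mathcal Q(\psi)=0$.

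The function $\omega'\in L^1(\R)$ solves the linearized equation in $(0,\infty)$, where it is positive by the strong maximum principle. Testing with $\psi^2/\omega'$, first for $\psi\in C_c^\infty(0,\infty)$ and then by Fatou's Lemma, we get
\[
\mathcal Q(\psi)\ge\ck\iint_{(0,\infty)^2}\omega'(t)\,\omega'(t')\,\frac{|\dd(\psi/\omega')|^2}{|t-t'|^{1+2s}}\,dt\,dt' .
\]
Hence $\omega'$ is a multiple of $\psi$. It is then continuous and vanishes at $0$, against \eqref{om1}.

So $\mathcal Q$ is coercive, uniformly in $\gamma$ by Step 2. A Taylor expansion gives \eqref{coer} for small $\|\psi\|_{H^s}$, and Step 2 gives it otherwise.

\step{Step 4} (Dependence on $\gamma$).
Let $\gamma'$ be close to $\gamma$, and
\[
\psi:=1-\frac{1-\gamma}{1-\gamma'}\big(1-\omega_+(\cdot,\gamma')\big)-\omega .
\]
Then $\psi=0$ in $(-\infty,0]$, and in $(0,\infty)$ we have $|4\LL\psi+b(t)\psi|\le C|\gamma-\gamma'|\jb t^{-2s}$, with $b$ uniformly close to $W''(\omega)$. By Step 3, $\|\psi\|_\infty\le C\|\psi\|_{H^s}\le C|\gamma-\gamma'|$.

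For $t\ge t_0$ we have $b\ge c$. Take a smooth function $z$ comparable to $\jb t^{-2s}$, with $|\LL z|\le Cz$. For $t_1$ large, a multiple of $|\gamma-\gamma'|\,z(t/t_1)$ is a barrier for $\pm\psi$ in $(t_0,\infty)$. This gives the first bound in \eqref{Lip}, and interior regularity gives the second.
\end{proof}

\subsection{Partial wetting}

Restricting the optimal measure for $(-1,1)$ to $(-1,\gamma)$ and to $(\gamma,1)$, we see that $\Psi(1,\gamma)+\Psi(-1,\gamma)\le c_\star$. Both terms are positive and continuous in $\gamma$. Therefore
\[
\beta:=\frac{\Psi(1,g)-\Psi(-1,g)}{c_\star}\qquad\text{satisfies}\qquad|\beta|\le\beta_0<1\ \text{ on }\partial\Omega .
\]
We write $m_1=\int_{\partial\Omega}\Psi(-1,g)+c_\star m'$.

\begin{lemma}\label{L:slack}
There is $c_0>0$ such that, if $\varpi:(0,\infty)\to[0,c_0]$ is nonincreasing and $r$, $U$ are as in Lemma \ref{L:cap}, then
\begin{equation}\label{slack}
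\int_{\{d>r\}}\big(1-\varpi(d)\big)\,d|DU|+\int_{\partial\Omega}\beta\,U(y,r)\ge m'-C\Big(r+\int_0^\infty\varpi\Big).
\end{equation}
In particular, if $u\in\U_1$, then $\per(E,\Omega_r)\le Cr$ and $\|u(\cdot,r)-u(\cdot,0)\|_{L^1(\partial\Omega)}\le Cr$.
\end{lemma}

\begin{proof}
Let $c_0:=(1-\beta_0)/2$. By averaging, it suffices to consider $\varpi=c_0\chi_{(0,r')}$ with $r'\ge r$. The claim is trivial unless $r'$ is small. In that case, apply \eqref{cap} at depth $r'$ and use
\[
\int_{\partial\Omega}|U(y,r')-U(y,r)|\le(1+Cr')\,|DU|(\{r<d\le r'\}).
\]
The last statement is the case $r=0$ and $U=\chi_E$.
\end{proof}

\subsection{Factorization on the half-line}

Let $M:=(\omega_++\omega_-)/2$ and $A:=(\omega_+-\omega_-)/2$. For $v\in[-1,1]$ and $\theta:=(1+v)/2$, we set
\begin{gather*}
w:=M+Av,\qquad\psi_+:=2A\theta^2,\qquad\psi_-:=\omega_--\gamma+2A(2\theta-\theta^2),\\
V(t,\gamma,v):=W(w)-\tfrac12W'(\omega_+)\psi_+-\tfrac12W'(\omega_-)\psi_- .
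\end{gather*}
When all these quantities depend on a point, direct expansion gives
\begin{equation}\label{alg}
|\dd w|^2=A(x)A(y)|\dd v|^2+\dd\omega_+\,\dd\psi_++\dd\omega_-\,\dd(\psi_-+\gamma).
\end{equation}
Note that $\psi_\pm$ vanish where $A=0$, and that they are Lipschitz functions of $(w,\omega_+,\omega_-,\gamma)$.

The function $V$ is bounded and Lipschitz in $\gamma$. Also, $\partial_vV=A\big(W'(w)-\theta W'(\omega_+)-(1-\theta)W'(\omega_-)\big)$ vanishes at $v=\pm1$. By Lemma \ref{L:omega}, for $\sigma=\pm1$,
\begin{equation}\label{V1}
|V(t,\gamma,\sigma)|\le C\jb t^{-2s},\quad\lim_{t\to\infty}t^{2s}V(t,\gamma,\sigma)=\frac\ck s(\sigma-\gamma)^2,\quad|V(t,\gamma,v)-V(t,\gamma,\sigma)|\le C|v-\sigma|^2,
\end{equation}
and, with $\sgn0:=-1$,
\begin{equation}\label{V2}
|V(t,\gamma,v)-V(t,\gamma,\sgn v)-W(v)|\le\min\big\{C\jb t^{-2s}(1-|v|),\ \epsilon(t)(1-|v|)^2\big\},
\end{equation}
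where $\epsilon(t)\to0$ as $t\to\infty$. We will also use that
\begin{equation}\label{sgn}
|\sgn v-\sgn v'|\le C\big(|v-v'|^2+W(v)+W(v')\big).
\end{equation}

For $v:(0,\tau)\to[-1,1]$ we define
\[
\mathcal K(v;\tau):=\ck\iint_{(0,\tau)^2}\frac{A(t)A(t')|\dd v|^2}{|t-t'|^{1+2s}},\qquad
\J(v;\tau):=\mathcal K+\int_0^\tau V(t,\gamma,v),\qquad\RR(v;\tau):=\mathcal K+\int_0^\tau A^2W(v).
\]
The equations for $\omega_\pm$ can be tested with any bounded function of finite seminorm which vanishes in $(-\infty,0]$. Indeed, $W'(\omega_\pm)$ is integrable, and cutoffs at scale $R$ have energy $O(R^{-\alpha})$. Hence \eqref{alg} gives
\begin{equation}\label{GJ}
\G(M+Av)=\J(v;\infty),\qquad\text{and in particular}\qquad\int_0^\infty V(t,\gamma,\sigma)\,dt=\Psi(\sigma,\gamma).
\end{equation}

\begin{lemma}\label{L:window}
There is $\bar c>0$ such that the following holds for large $N$.
\begin{enumerate}[(a)]
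\item For every $v:(0,2N)\to[-1,1]$ with $\RR(v;2N)<\infty$,
\[
\frac1N\int_N^{2N}\Big(\J(v;\tau)-\bar c\,\RR(v;\tau)-\int_0^\tau V(t,\gamma,\sgn v(\tau))\,dt\Big)d\tau\ge-CN^{-\alpha}\RR(v;2N).
\]
\item Let $B(t,\gamma,\psi):=W(\omega_\sigma+\psi)-W(\omega_\sigma)-W'(\omega_\sigma)\psi$. If $\psi=0$ for $t\le0$ and $|\psi|\le C\jb t^{-2s}$, then
\[
(1-\bar c)\,\ck[\psi]^2_{(-N,N)}+\int_0^NB(t,\gamma,\psi)\,dt\ge0 ,
\]
where the seminorm is restricted to $(-N,N)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose first that $v$ is defined in $(0,\infty)$ and equals $\sigma$ for large $t$. We have $|\LL A|\le CA$. So the identity $|\dd(Af)|^2=A(t)A(t')|\dd f|^2+\dd A\,\dd(Af^2)$, with $f:=v-\sigma$, gives $\RR(v;\infty)\le C\|A(v-\sigma)\|_{H^s}^2$. Also, $\J(v;\infty)\ge\RR(v;\infty)-C$ by \eqref{V1} and \eqref{V2}. With \eqref{coer} and \eqref{GJ}, we obtain
\[
\J(v;\infty)-\Psi(\sigma,\gamma)\ge\bar c\,\RR(v;\infty).
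\]

In general, let $\sigma_\tau:=\sgn v(\tau)$. We apply this inequality to the function which equals $v$ in $(0,\tau)$ and $\sigma_\tau+(1+\tau-t)_+(v(2\tau-t)-\sigma_\tau)$ for $t>\tau$. By \eqref{V1}, the integrand in (a) is at least
\[
-C[v]^2_{(\tau-1,\tau)}-C\int_0^\tau A(t)\,|v(t)-\sigma_\tau|^2\jb{\tau-t}^{-2s}dt .
\]
The average of the first term is at least $-C\RR(v;2N)/N$.

In the second term, the values $t<1$ can be replaced with values in $(1,2)$ by the triangle inequality. This costs $CN^{-2s}\RR(v;2N)$. For $t>1$ we use $|v(t)-\sigma_\tau|^2\le CW(v(t))+C|\sigma_t-\sigma_\tau|$. By \eqref{sgn} and the triangle inequality,
\[
\int_1^{2N-h}|\sigma_{t+h}-\sigma_t|\,dt\le C(1+h)\,\RR(v;2N).
\]
Since $N^{-1}\int_0^{2N}(1+h)^{1-2s}dh\le CN^{-\alpha}$, this proves (a).

(b) For such $\psi$ the integral $\int B$ is bounded. So \eqref{coer} gives $\ck[\psi]^2+\int B\ge c\|\psi\|_{H^s}^2$ if $\psi$ is defined on $\R$. We apply this to $\phi\psi$, where $\phi$ is a cutoff equal to $1$ for $t<N/4$ and to $0$ for $t>N/2$. For every $\eta>0$,
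\[
[\phi\psi]^2\le(1+\eta)[\psi]^2_{(-N,N)}+C_\eta N^{-2s}\|\psi\|^2_{L^2(0,N)} .
\]
By convexity of $W$ near the wells, $B(t,\gamma,\psi)-B(t,\gamma,\phi\psi)\ge c(1-\phi)\psi^2$. The claim follows for $\eta$ and $\bar c$ small and $N$ large.
\end{proof}

\section{Factoring out the boundary layers}\label{S:fact}

We set $w_\pm:=\omega_\pm(d/\eps,g)$ in $\Omega$ and $w_\pm:=g$ in $\Omega^c$. From now on $M$, $A$, $\psi_\pm$, $V$ and $B$ are evaluated at $(t,\gamma)=(d(x)/\eps,g(x))$. For $v:\Omega\to[-1,1]$ and $O\subset\Omega$, let
\[
\J_\eps(v;O):=\eps^\alpha\iint_{O\times O}A(x)A(y)|\dd v|^2K+\frac1\eps\int_OV(d/\eps,g,v).
\]
Let $\RR_\eps(v;O)$ be the same expression with $A^2W(v)$ in place of $V$. We also set
\[
k_\delta(t):=\int_{\{|h|>\delta,\ h_n>t\}}K(h)\,dh .
\]
Using \eqref{om1}, \eqref{Lip} and the monotonicity of $\omega_\pm$, and integrating along the normals, we see that
\begin{equation}\label{wbounds}
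\iint_{Q_\Omega}|\dd w_\pm|^2K\le C\eps^{-\alpha},\qquad\int_\Omega|w_\pm(x+h)-w_\pm(x)|\,dx\le C|h| .
\end{equation}

\subsection{The residual of the boundary layers}

\begin{lemma}\label{L:res}
Let $\psi_\eps$ vanish outside $\Omega$, with $|\psi_\eps|\le C$, $\iint|\dd\psi_\eps|^2K\le C\eps^{-\alpha}$ and $\psi_\eps\to\psi$ in $L^1$. Then, for small $\delta$,
\[
\limsup_{\eps\searrow0}\bigg|\iint_{\{|x-y|\le\delta\}}\dd w_\pm\,\dd\psi_\eps\,K+\frac1{2\eps^{2s}}\int_\Omega W'(w_\pm)\psi_\eps+2\int_\Omega(\pm1-g)\,\psi\,k_\delta(d)\bigg|\le C\delta^{1-s}.
\]
\end{lemma}

\begin{proof}
We drop the subscript $\pm$. By density, we may assume that $\psi_\eps\in C_c^\infty(\Omega)$. For almost every $x\in\Omega$, let
\[
w^x(y):=\omega\Big(\frac{d(x)+\nabla d(x)\cdot(y-x)}\eps,\,g(x)\Big).
\]
Then $4\,\mathrm{P.V.}\int(w^x(x)-w^x(y))K\,dy=-\eps^{-2s}W'(w(x))$. The part of the integral with $|x-y|>\delta$ converges boundedly to $(\pm1-g(x))k_\delta(d(x))$. Thus it suffices to estimate
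\[
\iint_{\{|x-y|\le\delta\}}\psi_\eps(x)\big(w^x(y)-w(y)\big)K .
\]
We write $w^x(y)-w(y)=e_1+e_2$, where $e_2(x,y):=\omega(d(y)/\eps,g(x))-\omega(d(y)/\eps,g(y))$, and we put $h:=y-x$.

We claim that $\int_\Omega|e_1(x,x+h)|\,dx\le C|h|^2$. In $\Omega_{d_0}$, $e_1$ is the difference of the values of $\omega(\cdot/\eps,g(x))$ at two points at distance $O(|h|^2)$. We integrate along each normal and use that $\omega$ is monotone and bounded. In $\{d\ge d_0\}$, \eqref{om1} gives $|e_1|\le C|d(x+h)-d(x)-\nabla d(x)\cdot h|$, and $\nabla d\in BV_{\rm loc}(\Omega)$ by semiconcavity. This proves the claim, so $e_1$ contributes $O(\delta^{2-2s})$.

For $e_2$ we symmetrize in $(x,y)$, which replaces $2\psi_\eps(x)e_2(x,y)$ with
\[
\dd\psi_\eps\,e_2(x,y)+\psi_\eps(y)\big(e_2(x,y)+e_2(y,x)\big).
\]
By \eqref{Lip}, $|e_2|\le C|h|\jb{d(y)/\eps}^{-2s}$. By the Cauchy--Schwarz inequality, the first term contributes at most $C\eps^{-\alpha/2}\eps^{1/2}=o(1)$ in the region $y\in\Omega$. In the region $y\notin\Omega$ it contributes $O(\delta^{2-2s})$, since there $x\in\Omega_{|h|}$. Again by \eqref{Lip}, $|e_2(x,y)+e_2(y,x)|\le C|h|\min\{1,|h|/d(y)\}$ for $y\in\Omega$. So the second term contributes $O(\delta^{2-2s}|\ln\delta|)$.
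\end{proof}

For $u\in\U_1$ we define
\[
\Y_\delta(u):=\frac\ck s\int_{\{d>\delta\}}(u-g)^2d^{-2s}\,dx-\frac{\ck\,\delta^{-\alpha}}{s\alpha}\int_{\partial\Omega}(u-g)^2 .
\]
By Lemma \ref{L:slack}, $\Y_\delta(u)$ converges to a finite limit $\Y(u)$ as $\delta\searrow0$.

\begin{proposition}\label{P:fact}
Let $u\in\U_1$. The limit $\mathcal N^b(u):=\lim_{\delta\searrow0}\int_{\{|h|>\delta\}}(D_h^b-S_h^b)K\,dh$ exists and is finite. If $u_\eps=M+Av_\eps\to u$, with $|v_\eps|\le1$ and $\int D_h(u_\eps)K\,dh\le C\eps^{-\alpha}$, then
\begin{equation}\label{fact}
G_\eps(u_\eps)=\eps^{-\alpha}\J_\eps(v_\eps;\Omega)+\mathcal N^b(u)-\Y(u)+o(1).
\end{equation}
Moreover,
\begin{equation}\label{Vu}
\frac1\eps\int_\Omega V(d/\eps,g,u)=\int_{\partial\Omega}\Psi(u,g)+\eps^\alpha\Y(u)+o(\eps^\alpha).
\end{equation}
\end{proposition}

\begin{proof}
We integrate \eqref{alg} over the pairs in $Q_\Omega$ with $|x-y|\le\delta$. By \eqref{wbounds}, the term $\dd w_-\,\dd g$ contributes $O(\delta^{2-2s})$, and Lemma \ref{L:res} applies to $\psi_\pm$. In the limit,
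\[
\psi_+\to1+u,\qquad\psi_-\to u-g,\qquad(1-g)(1+u)-(1+g)(u-g)=(u-g)^2 .
\]
For $|x-y|>\delta$ we use dominated convergence. We obtain, up to $O(\delta^{1-s})+o(1)$,
\[
G_\eps(u_\eps)-\eps^{-\alpha}\J_\eps(v_\eps;\Omega)=\int_{\{|h|>\delta\}}D_h^b(u)K\,dh-2\int_\Omega(u-g)^2k_\delta(d)\,dx .
\]
The left-hand side does not depend on $\delta$, and the right-hand side does not depend on $\eps$. So both converge to the same finite limit. Sequences $u_\eps$ as in the statement exist, see Section \ref{S:up}.

Now $k_\delta(t)=\frac\ck{2s}t^{-2s}$ for $t\ge\delta$, $k_\delta\le C\delta^{-2s}$, and $2\int_0^\infty k_\delta=\int_{\{|h|>\delta\}}|h_n|K$. Replacing $u$ with its trace in $\Omega_\delta$, by Lemma \ref{L:slack},
\[
2\int_\Omega(u-g)^2k_\delta(d)\,dx=\Y_\delta(u)+\int_{\{|h|>\delta\}}S_h^b(u)K\,dh+O(\delta^{1-\alpha}).
\]
This proves \eqref{fact}. The same replacement, together with \eqref{V1} and \eqref{GJ}, gives \eqref{Vu}.
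\end{proof}

\subsection{The strip next to the boundary}

We fix
\[
\iota:=\frac{1-\alpha}5,\qquad\ell_0:=\eps^{1-2\iota},\qquad N:=\frac{\ell_0}\eps,\qquad\text{so that}\quad\ell_0+\frac{\ell_0^2}\eps=o(\eps^\alpha).
\]

\begin{lemma}\label{L:strip}
\begin{enumerate}[(a)]
\item If $0<c_1\le\bar c/2$, then for every $v:\Omega\to[-1,1]$ of finite energy,
\begin{multline*}
\frac1{\ell_0}\int_{\ell_0}^{2\ell_0}\Big(\J_\eps(v;\Omega_\ell)-c_1\RR_\eps(v;\Omega_\ell)-\int_{\partial\Omega}\int_0^{\ell/\eps}V\big(t,g(y),\sgn v(y,\ell)\big)\,dt\Big)d\ell\\
\ge-CN^{-\alpha}\RR_\eps(v;\Omega_{2\ell_0})-o(\eps^\alpha).
\end{multline*}
\item If $G_\eps(u_\eps)\le C\eps^{-\alpha}$, then $\hat u_\eps:=\max\{w_-,\min\{u_\eps,w_+\}\}$ satisfies $G_\eps(\hat u_\eps)\le G_\eps(u_\eps)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau_0>0$ so small that $Z:=\int_{\{\vartheta_n>\tau_0\}}\vartheta_n^{2s}$ satisfies $Z>(1-\bar c/4)\ck$. Consider the lines through $y\in\partial\Omega$ with direction $\vartheta$ such that $\vartheta\cdot\nu(y)>\tau_0$. We equip them with the measure $d\mathfrak m:=Z^{-1}(\vartheta\cdot\nu)^{2s}\,d\vartheta\,d\HH(y)$.

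Near $y$, the derivative of $d$ along such a line is $(1+O(\ell_0))\,\vartheta\cdot\nu(y)$. So we can parametrize the line as $x(t)$, with $d(x(t))=t$ for $|t|\le2\ell_0$. Let $I\subset(-2\ell_0,2\ell_0)$ be an interval, $f$ a bounded function, and $F\ge0$ a symmetric function. Fubini's Theorem and polar coordinates give
\begin{align*}
\int_{\{d\in I\}}f\,dx&=\int\!\!\int_If(x(t))\,dt\,d\mathfrak m+O(\ell_0^2\sup|f|),\\
\iint_{\{d\in I\}^2}F\,K&\ge(1-C\ell_0)\,Z\int\!\!\iint_{I\times I}\frac{F(x(t),x(t'))}{|t-t'|^{1+2s}}\,dt\,dt'\,d\mathfrak m .
\end{align*}
Along each line we freeze $g$ at the value $g(y)$. Since $|g(x(t))-g(y)|\le C|t|$, this changes $V$, $B$ and $A^2W$ by $O(\ell_0)$. By \eqref{om1} and \eqref{Lip}, it changes $A$ by a factor $1+O(\ell_0)$. The total error in the potential terms is $O(\ell_0^2/\eps)$. The loss in the kinetic term is covered by the difference between $\bar c$ and $c_1$. Thus (a) follows from Lemma \ref{L:window}(a).

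To prove (b), let $\psi:=(u_\eps-w_+)_+$, so that $0\le\psi\le C\jb{d/\eps}^{-2s}$. We have
\[
G_\eps(u_\eps)-G_\eps(\min\{u_\eps,w_+\})\ge G_\eps(w_++\psi)-G_\eps(w_+).
\]
By Lemma \ref{L:res}, with $\delta$ arbitrarily small, the part of the right-hand side which is linear in $\psi$ is $o(1)$. What remains is $\iint|\dd\psi|^2K+\eps^{-2s}\int_\Omega B$. In $\{d>\ell_0\}$ we have $B\ge0$. In $\{|d|<\ell_0\}$, the formulas above and Lemma \ref{L:window}(b) give the lower bound $-C\eps^{-\alpha}\ell_0^2/\eps=o(1)$. The truncation by $w_-$ is treated in the same way.
\end{proof}

\section{Bounding the energy from below for $s\in(\frac12,1)$}\label{S:low}

\begin{proposition}\label{P:low}
Let $v_\eps:\Omega\to[-1,1]$ converge in $L^1(\Omega)$ to $u\in\U_1$. There are $C,c>0$ such that, for small $\delta$,
\[
\liminf_{\eps\searrow0}\frac{\J_\eps(v_\eps;\Omega)-m_1}{\eps^\alpha}\ge\int\big(D_h^i(u)-S_h^i(u)\big)K^{>\delta}dh+\Y_\delta(u)-C\delta^c .
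\]
\end{proposition}

The idea is to split the energy into pieces indexed by two levels and a scale. Lemma \ref{L:gauss} bounds each piece by a capillarity energy, and Lemma \ref{L:slack} leaves enough room to absorb the errors.

\begin{proof}
We write $v:=v_\eps$, which we may assume to have finite energy, and we extend it by zero outside $\Omega$. The depth $\ell\in(\ell_0,2\ell_0)$ is fixed for now, and we will average over it at the end.

\step{Step 1} (A reserve of energy).
Let $\chi:=\chi_{\{v>0\}}$, let $\tilde\chi$ be a mollification of $\chi$ with a kernel supported in $B_\eps$, and let $\tilde\chi_\ell(y):=\tilde\chi(y,\ell)$. By \eqref{sgn}, in $\{d>\ell_0\}$ we have
\begin{equation}\label{ee}
|\nabla\tilde\chi|+\frac{|\tilde\chi-\chi|}\eps\le C\ee,\qquad
\ee(x):=\frac{W(v(x))}\eps+\frac1{\eps^{n+1}}\int_{B_\eps(x)}\big(|\dd v|^2+W(v(y))\big)\,dy .
\end{equation}
Let $\alpha':=\alpha/(1-\iota)\in(\alpha,1)$ and
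\[
\eta(t):=\min\{1,\eps^\alpha t^{-\alpha'}\}\,\chi_{(0,3\delta^{1-\iota})}(t).
\]
We fix $c_1:=\min\{\bar c/2,\,c_0/3,\,1/4\}$. For a large constant $C_1$, to be chosen, we define
\[
\varpi(t):=c_1\ \text{ if }t\le8\ell_0,\qquad\varpi(t):=C_1\big(\eta(t/4)+(\eps/t)^{2s}\big)\ \text{ if }t>8\ell_0 .
\]
Since $\eps^\alpha\ell_0^{-\alpha'}\to0$, the function $\varpi$ is nonincreasing for small $\eps$. Also, $\int_0^\infty\varpi\le CC_1\eps^\alpha\delta^c+o(\eps^\alpha)$. With $\underline d:=\min\{d(x),d(y)\}$, the reserve is
\[
\RR_\varpi:=\eps^\alpha\iint_{\Omega\times\Omega}\varpi(\underline d)A(x)A(y)|\dd v|^2K^{<\delta}+\frac1\eps\int_\Omega\varpi(d)A^2W(v).
\]
It satisfies
\begin{equation}\label{reserve}
\int_{\{d>\ell_0\}}\varpi(2d)\,\ee\le C\RR_\varpi,\qquad\RR_\eps(v;\Omega_{2\ell_0})\le C\RR_\varpi+o(\eps^\alpha).
\end{equation}

We call \emph{negligible} any quantity bounded by
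\[
C\int_{\{d>\ell\}}\eta(d-\ell)\,\ee\,dx+C\int_{\partial\Omega}|\chi-\tilde\chi|(y,\ell)+C'\eps^\alpha\delta^c+o(\eps^\alpha),
\]
where $C$ does not depend on $C_1$. The average of $\eta(t-\ell)$ over $\ell$ is $o(1)$ for $t\le4\ell_0$, and at most $\eta(t/2)$ for $t>4\ell_0$. So, by \eqref{ee} and \eqref{reserve}, if $C_1$ is large enough,
\begin{equation}\label{negl}
\text{the average over $\ell$ of a negligible quantity is at most }\tfrac12\RR_\varpi+C'\eps^\alpha\delta^c+o(\eps^\alpha).
\end{equation}
For instance, comparing with the traces at depths in $(\delta,2\delta)$ and using Lemma \ref{L:slack},
\[
\int_{\partial\Omega}|\tilde\chi_\ell-\chi_E|\le C\int_{\{\ell<d<2\delta\}}\ee+C\delta+o(1).
\]
Therefore
\begin{equation}\label{trace}
\eps^\alpha\delta^{-\alpha}\int_{\partial\Omega}|\tilde\chi_\ell-\chi_E|\quad\text{is negligible.}
\end{equation}

For $C_1$ large, $1-A(x)A(y)\le\varpi(\underline d)$ whenever $\underline d>\ell$. Hence
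\begin{equation}\label{decomp}
\J_\eps(v;\Omega)\ge\RR_\varpi+\big(\J_\eps(v;\Omega_\ell)-c_1\RR_\eps(v;\Omega_\ell)\big)+\eps^\alpha\!\iint_{\{d>\ell\}^2}\!A(x)A(y)|\dd v|^2K^{>\delta}+\mathcal O,
\end{equation}
where
\[
\mathcal O:=\eps^\alpha\iint_{\{d>\ell\}^2}\big(1-2\varpi(\underline d)\big)|\dd v|^2K^{<\delta}+\frac1\eps\int_{\{d>\ell\}}\big(V(d/\eps,g,v)-\varpi(d)W(v)\big).
\]

\step{Step 2} (The pieces).
A \emph{piece} is a triple $(a,b,\rho)$ with $-1<a<b<1$ and $\rho>0$. On the set of pieces we use the measure $d\pp:=4c_K\eps^\alpha\rho^{-1-2s}\,da\,db\,d\rho$. For each piece, let $\lambda$, $\sss$, $f$, $f'$, $e$, $U$ be given by Lemma \ref{L:gauss} with
\[
F:=\{v>a\},\qquad F':=\{v>b\},\qquad\Delta:=\eps\big(T(b)-T(a)\big).
\]
The numbers $\lambda$ and $\sss$ are the integrals of $1$ and of $h_n$ over $\{h_n>\Delta\}$ against $\varphi_\rho*\varphi_\rho$. So \eqref{EL} reads
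\begin{equation}\label{EL2}
\int_{\{a<t\le b\}}\lambda\,d\pp\le\frac{W(t)}\eps,\qquad\int\sss\,d\pp=c_\star .
\end{equation}

The \emph{size} of a piece is $R:=\max\{\rho/\eps,|T(a)|,|T(b)|\}$. Let $R_k:=16^kR_0$, where $R_0\in[1,16)$ is chosen so that $\eps R_{k_*}=\delta$ for some integer $k_*$. We define the blocks $\mathcal B_0:=\{R\le R_0\}$ and $\mathcal B_k:=\{R_{k-1}<R\le R_k\}$ for $1\le k\le k_*$. We claim that
\begin{equation}\label{dens}
\text{the marginals in $a$ and in $b$ of $\sss\,d\pp$ restricted to $\mathcal B_k$ have density at most $CR_k^{-\alpha}$.}
\end{equation}
Indeed, integration over all $\rho$ gives $\frac{4\ck}\alpha(T(b)-T(a))^{-\alpha}$. By \eqref{u0}, this has bounded marginals, which settles $k=0$. Let $k\ge1$. Since $\sss\le\rho$, the pieces with $\rho>\eps R_{k-1}$ contribute $O(R_k^{-\alpha})$. So do those with $T(b)-T(a)\ge R_{k-1}/2$. For the others, both $|T(a)|$ and $|T(b)|$ exceed $R_{k-1}/2$, and \eqref{u0} bounds their contribution by $CR_k^{-1-2s}R_k^{1-\alpha}$. This proves \eqref{dens}.

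The pieces with $\rho\le\delta$ which belong to no block have total weight $O((\eps/\delta)^{2s})$, by \eqref{u0}. Therefore
\begin{equation}\label{deficit}
\mathfrak t:=c_\star-\sum_k\int_{\mathcal B_k}\sss\,d\pp=4\eps^\alpha\int|h_n|K^{>\delta}dh+o(\eps^\alpha)=O(\eps^\alpha\delta^{-\alpha}).
\end{equation}

\step{Step 3} (Distributing the energy).
Let $r_k:=(\eps R_k)^{1-\iota}$, so that $r_{k+1}\ge8r_k$. The pieces in $\mathcal B_k$ will be used in $Z_k:=\{d>\ell+r_k\}$. For such pieces, the mass of $\varphi_\rho$ outside $B_{r_k/2}$ is $O(\rho^{10})$. All the resulting tails add up to $O(\eps^\alpha\delta^c)$, and we discard them from now on.

For $x\in\{d>\ell\}$, let $k(x)$ be the largest $k\le k_*$ with $d(x)>\ell+r_k/2$, or $0$ if there is none. The unused potential at $x$ is
\[
W_*(x):=W(v(x))-\eps\sum_{k\le k(x)}\int_{\mathcal B_k\cap\{a<v(x)\le b\}}\lambda\,d\pp .
\]
With $k=k(x)$, we claim that
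\begin{equation}\label{left}
W_*\ge cR_k^{-2s}(1-|v|)\ \text{ if }|T(v)|\le R_k,\qquad W_*\ge c(1-|v|)^2\ \text{ otherwise.}
\end{equation}
In the second case the sum is zero. In the first, by \eqref{EL2}, $W_*/\eps$ is at least the contribution of the pieces with $\eps R_k<\rho<2\eps R_k$ and $|T(a)|,|T(b)|\le C_2R_k$. For these pieces $\lambda\ge c$. For $C_2$ large, the two-sided decay of $u_0$ shows that the admissible pairs $a<v\le b$ have area at least $c(1-|v|)$. This proves \eqref{left}.

We have $\jb{d/\eps}^{-2s}\le C(\eps/r_k)^{2s}\le C\delta^{2s\iota}R_k^{-2s}$ and $d/\eps\ge N$. So, for $\delta$ and $\eps$ small, \eqref{left} shows that the error in \eqref{V2} is at most $W_*/4$. Moreover,
\begin{gather*}
4\iint_{a<b}f'(z)(1-f(z))\,da\,db=\iint\varphi_\rho(x-z)\varphi_\rho(y-z)|\dd v|^2dx\,dy,\\
f-f'=\varphi_\rho*\chi_{\{a<v\le b\}},
\end{gather*}
and $d\ge d(z)/2$ in $B_{r_k/2}(z)$ for $z\in Z_k$. Consequently, up to a negligible error,
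\begin{equation}\label{outer}
\mathcal O\ge\frac1\eps\int_{\{d>\ell\}}\Big(V(d/\eps,g,\sgn v)+\frac{W_*}4\Big)+\sum_k\int_{\mathcal B_k}\int_{Z_k}\big(1-2\varpi(d/2)\big)\,e\,dz\,d\pp .
\end{equation}

\step{Step 4} (The capillarity energy of a piece).
Fix a piece in $\mathcal B_k$, and let $I_k:=(\ell+r_k,\ell+2r_k)$. We apply \eqref{slack} to $U$, with weight $2\varpi(t/2)+c_1\chi_{(0,\ell+2r_k)}(t)$, and we average over $r\in I_k$. By the first inequality in \eqref{MM} and by \eqref{ee},
\begin{multline}\label{piece}
\int_{Z_k}\big(1-2\varpi(d/2)\big)e\ge\sss\Big(m'-\int_{\partial\Omega}\beta\tilde\chi_\ell\Big)+c_1\int_{\{d\in I_k\}}e-\frac{C\sss}{r_k}\int_{\{d\in I_k\}}|U-\tilde\chi|\\
-C\sss\Big(\ell+r_k+\int_0^\infty\varpi+\int_{\{\ell<d<\ell+2r_k\}}\ee\Big).
\end{multline}
We now use that
\[
|U-\tilde\chi|\le\Big|U-\frac{f+f'}2\Big|+\varphi_\rho*\big(|\chi_F-\chi|+|\chi_{F'}-\chi|\big)+|\varphi_\rho*\chi-\tilde\chi| .
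\]
Let $Y_k:=\{\ell+r_k/2<d<\ell+3r_k\}$. These sets are disjoint, and $k(x)=k$ in $Y_k$. We treat the three terms in turn.

By the second inequality in \eqref{MM}, and since $\rho+\Delta\le3\eps R_k\le3\delta^\iota r_k$, the first term is absorbed by $c_1\int_{\{d\in I_k\}}e$.

The second term is integrated over $\mathcal B_k$. If $|T(a)|\le R_k$ and $\chi_{\{v>a\}}(x)\ne\chi(x)$, then $|T(v(x))|\le R_k$. For fixed $x$, such levels $a$ form a set of measure at most $1-|v(x)|$. By \eqref{dens} and \eqref{left}, this term contributes at most
\[
\frac{CR_k^{-\alpha}}{r_k}\,R_k^{2s}\int_{Y_k}W_*\le\frac{C\delta^\iota}\eps\int_{Y_k}W_* .
\]
It is therefore absorbed by the term $W_*/4$ in \eqref{outer}.

By \eqref{ee}, the third term contributes at most $C\sss\,\frac{\rho+\eps}{r_k}\int_{Y_k}\ee\le C\sss\int_{Y_k}\ee$.

Finally, by \eqref{dens}, $\int_{\mathcal B_k}\sss\,d\pp\le CR_k^{-\alpha}$. Also,
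\[
\sum_kR_k^{-\alpha}r_k\le C\eps^\alpha\delta^{1-\alpha-\iota},\qquad\sum_{k:\,3r_k>t}R_k^{-\alpha}\le C\eta(t).
\]
So the remaining errors in \eqref{piece} are negligible after summation. Up to a negligible error,
\begin{equation}\label{outer2}
\mathcal O\ge\frac1\eps\int_{\{d>\ell\}}V(d/\eps,g,\sgn v)+(c_\star-\mathfrak t)\Big(m'-\int_{\partial\Omega}\beta\tilde\chi_\ell\Big).
\end{equation}

\step{Step 5} (The boundary terms).
For $\theta\in[0,1]$, let $\bar V(t,\gamma,\theta):=\theta V(t,\gamma,1)+(1-\theta)V(t,\gamma,-1)$. Consider
\[
\mathcal V:=\int_{\partial\Omega}\int_0^{\ell/\eps}\bar V\big(t,g,\chi(y,\ell)\big)\,dt+\frac1\eps\int_{\{d>\ell\}}\bar V(d/\eps,g,\chi)\,dx .
\]
In the first integral, and in the region $\ell<d<\delta$ of the second, we replace $\chi$ with $\tilde\chi_\ell(y)$ and the Jacobian with $1$. Since $|\bar V|\le C\jb t^{-2s}$, the error is at most
\[
C\int_{\partial\Omega}|\chi-\tilde\chi|(y,\ell)+C\int_{\{\ell<d<\delta\}}(\eps/d)^\alpha\,\ee+C\eps^\alpha\delta^{1-\alpha},
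\]
which is negligible. By \eqref{GJ}, these two parts then add up to
\[
\int_{\partial\Omega}\Big(\Psi(-1,g)+c_\star\beta\tilde\chi_\ell-\int_{\delta/\eps}^\infty\bar V(t,g,\tilde\chi_\ell)\,dt\Big).
\]
In the last integral we can replace $\tilde\chi_\ell$ with $\chi_E$, by \eqref{trace}. There, and in the region $\{d>\delta\}$, we pass to the limit by \eqref{V1}. Thus, up to a negligible error,
\begin{equation}\label{Vterm}
\mathcal V=\int_{\partial\Omega}\Psi(-1,g)+c_\star\int_{\partial\Omega}\beta\tilde\chi_\ell+\eps^\alpha\Y_\delta(u).
\end{equation}

\step{Conclusion}
Since $u\in\U_1$, we have $m'-\int_{\partial\Omega}\beta\chi_E=\per(E,\Omega)$. By \eqref{trace} and \eqref{deficit}, up to a negligible error,
\[
\mathfrak t\Big(m'-\int_{\partial\Omega}\beta\tilde\chi_\ell\Big)=\eps^\alpha\int S_h^i(u)K^{>\delta}dh .
\]
The integral with kernel $K^{>\delta}$ in \eqref{decomp} converges to $\int D_h^i(u)K^{>\delta}dh$. We average \eqref{decomp} over $\ell$, and we use Lemma \ref{L:strip}(a), \eqref{outer2} and \eqref{Vterm}. The terms $c_\star\int\beta\tilde\chi_\ell$ cancel. By \eqref{reserve} and \eqref{negl}, the reserve $\RR_\varpi$ absorbs the error in Lemma \ref{L:strip}(a) and the negligible quantities, up to $C\eps^\alpha\delta^c+o(\eps^\alpha)$. This proves the proposition.
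\end{proof}

\section{Bounding the energy from above for $s\in(\frac12,1)$}\label{S:up}

\subsection{Geometry of the minimizers}

Let $u\in\U_1$, and let $\Sigma$ be the support of $|D\chi_E|$ in $\Omega$. It is an area-minimizing boundary in $\Omega$. For $y\in\overline\Sigma$ and small $r$,
\begin{equation}\label{ahl}
cr^{n-1}\le\HH(\Sigma\cap B_r(y))\le Cr^{n-1}.
\end{equation}
We recall the classical argument (compare \cite{DM}). The divergence theorem gives
\[
\int_{\partial\Omega\cap B_r}\chi_E\le(1+Cr)\big(\per(E,\Omega\cap B_r)+\HH(E\cap\Omega\cap\partial B_r)\big).
\]
Since $\beta_0<1$, comparison with $E\setminus B_r$ bounds the whole perimeter of $E\cap\Omega\cap B_r$ by $C\HH(E\cap\Omega\cap\partial B_r)$. This gives the upper bound in \eqref{ahl}. By the isoperimetric inequality it also gives $|E\cap\Omega\cap B_r|\ge cr^n$. The same holds for the complement, and the relative isoperimetric inequality gives the lower bound.

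For $y\in\Sigma$, let $\varrho(y)$ be the supremum of the radii $r\le d(y)/2$ such that $\Sigma\cap B_r(y)$ is smooth, with second fundamental form bounded by $1/r$. We set $\varrho:=0$ at singular points and on $\overline\Sigma\cap\partial\Omega$. The function $\varrho$ is $1$-Lipschitz. By minimality, $\Sigma\cap B_{c\varrho(y)}(y)$ is a single graph.

We use \cite[Theorem 1.8]{NV}: for an area-minimizing hypersurface in $B_2$ with mass at most $\Lambda$, the points of $B_1$ where this regularity scale is less than $t$ have $\HH$-measure at most $C(n,\Lambda)t^7$. We apply this in Whitney balls of $\Omega$ centered on $\Sigma$. Since $\HH(\Sigma\cap\Omega_r)\le Cr$ by Lemma \ref{L:slack}, summing over dyadic radii $r\ge t$ gives
\begin{equation}\label{reg}
\HH(\{\varrho<t\})\le Ct+C\sum_rr\,(t/r)^7\le Ct .
\end{equation}
For $n=1$ the set $\Sigma$ is finite, and \eqref{reg} is immediate.

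Let $\phi(x):=u(x)\operatorname{dist}(x,\Sigma)$, which is Lipschitz in $\Omega$, and let $\xi(x)\in\overline\Sigma$ be a nearest point. Covering $\overline\Sigma$ with balls of radius $t$, and using \eqref{ahl}, \eqref{reg} and Lemma \ref{L:slack}, we obtain for each fixed $C_0$
\begin{equation}\label{vol}
\big|\{|\phi|<t,\ \varrho(\xi)<C_0t\}\big|\le Ct^2,\qquad\big|\{|\phi|<t,\ d<t'\}\big|\le Ctt' .
\end{equation}

\subsection{The recovery sequence}

We set $v_\eps:=u_0(\phi/\eps)$, or $v_\eps:=u$ if $\Sigma$ is empty, and $u_\eps:=M+Av_\eps$.

\begin{proposition}\label{P:up}
We have $u_\eps\to u$ and $\int D_h(u_\eps)K\,dh\le C\eps^{-\alpha}$. Moreover, for small $\delta$,
\[
\limsup_{\eps\searrow0}\frac{\J_\eps(v_\eps;\Omega)-m_1}{\eps^\alpha}\le\int_{\{|h|>\delta\}}\big(D_h^i(u)-S_h^i(u)\big)K\,dh+\Y(u)+C\delta^{1-s}.
\]
\end{proposition}

\begin{proof}
\step{Step 1} (Kinetic energy).
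Let $P_\eps(\tau):=\int_\R|u_0((t+\tau)/\eps)-u_0(t/\eps)|^2dt$. We claim that, for $|h|\le\delta$,
\begin{equation}\label{kin}
D_h^i(v_\eps)\le\int_\Sigma P_\eps(h\cdot\nu)+C|h|^2\big|\ln|h|\big| .
\end{equation}
Let $\bar r:=|h|+\eps$. By \eqref{u0},
\[
|v_\eps(x+h)-v_\eps(x)|\le\Xi(\phi(x)),\qquad\Xi(t):=C\frac{|h|}{\bar r}\jb{|t|/\bar r}^{-1-2s}.
\]
We say that $x$ is \emph{bad} if $\varrho(\xi(x))<C_0(|\phi(x)|+\bar r)$, where $C_0$ is a large constant. By \eqref{vol} and a dyadic decomposition in $|\phi|$, the bad points contribute $O(|h|^2)$.

Every other point has the form $x=y+t\nu(y)$, with $y\in\Sigma$, $t=\phi(x)$ and $\varrho:=\varrho(y)\ge C_0(|t|+\bar r)$. In these coordinates the Jacobian is $1+O(|t|/\varrho)$, and $\phi(x+h)=t+h\cdot\nu+O(|h|^2/\varrho)$. For fixed $y$, the Jacobian produces an error at most $C\int\Xi^2|t|/\varrho\,dt\le C|h|^2/\varrho$. The shift of order $|h|^2/\varrho$ produces an error at most $C|h|^2/\varrho$, because $u_0$ is monotone and bounded. By \eqref{reg}, $\int_{\{\varrho>\bar r\}}\varrho^{-1}\le C|\ln\bar r|$. This proves \eqref{kin}.

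For $|h|>\delta$, dominated convergence shows that
\[
\int_{\{|h|>\delta\}}\Big(D_h^i(v_\eps)-\int_\Sigma P_\eps(h\cdot\nu)\Big)K\,dh\to\int_{\{|h|>\delta\}}\big(D_h^i(u)-S_h^i(u)\big)K\,dh .
\]
Since $|\dd(Av_\eps)|\le|\dd A|+\min\{A(x),A(y)\}|\dd v_\eps|$, the energy bound for $u_\eps$ follows from these estimates and \eqref{wbounds}.

\step{Step 2} (Potential energy).
We have $W(v_\eps)\le C\jb{|\phi|/\eps}^{-4s}$ and $4s>2$. The same division into bad and good points, now with $\bar r=\eps$, gives
\[
\frac1\eps\int_\Omega W(v_\eps)\le\HH(\Sigma)\int_\R W(u_0)+C\eps|\ln\eps| .
\]
By \eqref{V2}, \eqref{u0} and the second bound in \eqref{vol},
\[
\frac1\eps\int_\Omega\big(V(d/\eps,g,v_\eps)-V(d/\eps,g,u)-W(v_\eps)\big)\le\frac C\eps\int_\Omega\jb{d/\eps}^{-2s}\jb{|\phi|/\eps}^{-2s}\le C\eps .
\]

\step{Conclusion}
We add these estimates, using $A\le1$, \eqref{Vu}, and the identity
\[
\eps^\alpha\int P_\eps(h\cdot\nu)K\,dh+\int_\R W(u_0)=c_\star .\qedhere
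\]
\end{proof}

\subsection{Proof of Theorems \ref{T2} and \ref{T4}}

If $u_\eps\to u\notin\U_1$, then $G_\eps(u_\eps)-\Lambda_\eps m_1\to+\infty$ by Theorem \ref{T3}. So let $u\in\U_1$. For $s=\frac12$, Theorem \ref{T4} follows from Propositions \ref{P:limsup} and \ref{P:half}.

Let $s>\frac12$. By Lemma \ref{L:DS}, the integral $\mathcal N^i:=\int(D_h^i-S_h^i)K\,dh$ is defined in $[-\infty,\infty)$. It is the limit as $\delta\searrow0$ of the truncated integrals in Propositions \ref{P:low} and \ref{P:up}. Applying Proposition \ref{P:low}, for one fixed $\delta$, to the sequence of Proposition \ref{P:up}, we see that $\mathcal N^i$ is finite. By Lemma \ref{L:DS} and Proposition \ref{P:fact}, $\F^{(2)}(u)=\mathcal N^i+\mathcal N^b(u)$, and this is finite.

The $\limsup$ inequality follows from \eqref{fact} and Proposition \ref{P:up}. For the $\liminf$ inequality we may assume that $G_\eps(u_\eps)\le C\eps^{-\alpha}$. By Lemma \ref{L:strip}(b), we may also assume that $u_\eps=M+Av_\eps$ with $|v_\eps|\le1$. Then $v_\eps\to u$, and we conclude by \eqref{fact} and Proposition \ref{P:low}. This proves Theorem \ref{T4}.

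Finally, the functionals $G_\eps-\Lambda_\eps m_1$ are equicoercive, by \eqref{comp}. Their minima therefore converge to $m_2$, and their minimizers converge, along subsequences, to minimizers of $\F^{(2)}$ in $\U_1$. This is Theorem \ref{T2}.\qed

\end{document}
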